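\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\p}{\partial}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}

\title{\bf Convergence of discrete adjoints across shocks:\\ a stochastic and variational approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent When a solution contains shocks, the derivative of a numerical output with respect to the data need not converge to the derivative of the exact output. For convex scalar conservation laws in one dimension, Giles and Ulbrich [SIAM J. Numer. Anal. (2010)] obtained convergence by raising the numerical viscosity of the Lax-Friedrichs scheme to $\dx^\beta$ with $2/3<\beta<1$. We treat the conservation laws associated with convex Hamilton-Jacobi equations in any dimension, without assuming piecewise smoothness. We prove that the unmodified scheme gives the correct derivative unless the shocks are in resonance with the grid. In dimension two and higher, almost every orientation of the grid is free of resonance. In dimension one, the result applies to time-integrated outputs when the shock speeds times $\dt/\dx$ are irrational almost everywhere. Resonance is removed by averaging over translations of the grid, and also by any vanishing viscosity $\nu$ with $\nu/\dx\to\infty$. For terminal outputs in one dimension, this threshold is sharp at every shock. The proof uses Soga's representation of the scheme by action minimizing random walks.
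\end{abstract}

\section{Introduction}

We study how integral outputs of the viscosity solution to
\begin{equation}\label{HJ}
v_t+H(x,t,v_x)=0\quad\mbox{in }\R^d\times(0,T_0],\qquad v(\cdot,0)=g\quad\mbox{on }\R^d
\end{equation}
depend on $g$, and whether a difference scheme reproduces this dependence. The gradient $u=v_x$ solves the system of conservation laws
\begin{equation}\label{CL}
u_t+\nabla\big[H(x,t,u)\big]=0 .
\end{equation}
For $d=1$, $u$ is the entropy solution of a scalar conservation law with convex flux. The outputs are, for $0<T<T_0$,
$$J^T(g):=\int_{\R^d}\psi(x,T,v_x(x,T))\,dx,\qquad \J(g):=\int_0^TJ^t(g)\,dt .$$
A typical example is a localized version of $\psi=|p-u_{\rm target}(x,t)|^2$. We denote by $L(x,t,\cdot)$ the Legendre transform of $H(x,t,\cdot)$ and assume the following:
\begin{enumerate}
\item[(H1)] $H\in C^2(\R^d\times\R\times\R^d)$, and its derivatives of order $0,1,2$ are bounded on $\{|p|\le R\}$ for each $R$.
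\item[(H2)] For each $R$ there is $c_R>0$ with $H_{pp}\ge c_RI$ on $\{|p|\le R\}$.
\item[(H3)] $H(x,t,p)/|p|\to\infty$ as $|p|\to\infty$, uniformly in $(x,t)$.
\item[(H4)] $|L_x|\le C(1+|L|)$ for some constant $C$.
\item[(H5)] $g$ is Lipschitz, and $g-C|x|^2$ is concave for some constant $C$. The function $\psi(x,t,p)$ is $C^2$ and vanishes for $x$ outside a compact set.
\end{enumerate}
For $d=1$, (H5) allows any bounded, one-sided Lipschitz initial value $u(\cdot,0)$. In particular, initial shocks are allowed. We perturb $g$ in directions $w\in C^2_b$, the space of $C^2$ functions that are bounded together with their first two derivatives, and we write $\p_wJ:=\frac{d}{d\alpha}J(g+\alpha w)|_{\alpha=0}$.

In optimal design and data assimilation, one replaces $J$ by the output of a scheme and differentiates that output exactly. This is the {\it discrete adjoint method}, and it is also what algorithmic differentiation computes. Convergence of the outputs does not imply convergence of their derivatives. As the data vary, a numerical shock passes over grid points, and the discrete output acquires ripples whose height and period are both of order $\dx$. Their slope is of order one.

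For the exact problem with $d=1$, differentiability and the adjoint calculus were developed by Bouchut and James \cite{BJ} and by Ulbrich \cite{U}. Gosse and James \cite{GJ} analysed schemes for the linear equations that arise there. Giles \cite{G} showed numerically that the discrete adjoint can converge to a wrong value when the shock occupies a fixed number of cells. The closest result to ours is due to Giles and Ulbrich \cite{GU1,GU2}. They take $d=1$, a convex flux $H=H(p)$ and a terminal output. Under regularity and nondegeneracy assumptions on the shocks, they prove convergence for the Lax-Friedrichs scheme with the enlarged viscosity $\nu=\dx^\beta$, $2/3<\beta<1$. Sch\"afer Aguilar, Schmitt, Ulbrich and Moos \cite{SSUM} keep a viscosity of order $\dx$, but they alter the end data of the adjoint scheme, so the result is no longer the derivative of the discrete output. To our knowledge, three questions have remained open:
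\begin{itemize}
\item When is the exact derivative of the unmodified scheme correct?
\item How much viscosity is needed when it is not?
\item Does any such convergence hold in more than one dimension?
\end{itemize}

This paper addresses the three questions for \eqref{HJ} and \eqref{CL}. {\it The unmodified scheme gives the correct derivative whenever almost no part of the shock set has a rational normal with respect to the grid.} For terminal outputs the relevant grid is the spatial one, and for time-integrated outputs it is the space-time grid. With no condition on the normals, it suffices that $\nu/\dx\to\infty$, however slowly, or that the output be averaged over translations of the grid. The number of shocks and their regularity are not restricted. We also prove that the exact output is differentiable and give its derivative.

Our method comes from Soga \cite{S1,S2}, who built on Fleming's treatment of vanishing viscosity \cite{F}. There the Lax-Friedrichs scheme is written as a minimization problem for controlled random walks, and a law of large numbers shows that the minimizing walks follow the backward characteristics. Soga uses this at points with one characteristic, to approximate $v_x$. We use it inside a numerical shock, where the walk chooses between two characteristics. Both the discrete gradient and the linearized solution are then nearly affine functions of the probability of this choice. The main new step, Lemma \ref{layer}, shows that this probability hardly changes under translations that are almost tangent to the shock. If the normal is irrational, such translations connect all the translates of the grid. A distinction between rational and irrational speeds is familiar from the theory of discrete shock profiles \cite{J,Se}, but we do not use the existence of profiles.

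\section{Scheme and result}

Let $\dx,\dt,\nu>0$ and $t_k:=k\dt$. With the standard basis $e_1,\dots,e_d$ of $\R^d$, set
\begin{gather*}
D_if(x):=\frac{f(x+\dx e_i)-f(x-\dx e_i)}{2\dx},\qquad Df:=(D_1f,\dots,D_df),\\
\cL f(x):=\sum_{i=1}^d\frac{f(x+\dx e_i)-2f(x)+f(x-\dx e_i)}{\dx^2}.
\end{gather*}
The scheme is
\begin{equation}\label{scheme}
v^{k+1}(x)=v^k(x)+\nu\dt\,\cL v^k(x)-\dt\,H(x,t_k,Dv^k(x)),\qquad v^0=g+\alpha w .
\end{equation}
We take $\alpha=0$ unless stated otherwise. We impose
\begin{equation}\label{CFL}
\Lambda\dx\le\nu\le1,\qquad 2d\nu\dt\le\dx^2,
\end{equation}
where $\Lambda$ is the constant of Theorem \ref{main1} below. The notation $\Delta\to0$ stands for a sequence of parameters satisfying \eqref{CFL} with $\nu\to0$. This forces $\dx,\dt\to0$.

The choice $\nu=\dx^2/(2d\dt)$ with a fixed ratio $\dt/\dx\le(2d\Lambda)^{-1}$ is the unmodified Lax-Friedrichs scheme, made of two independent staggered copies of the scheme in \cite{S2}. For $d=1$ and general $\nu$, the function $u^k:=Dv^k$ satisfies
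$$u^{k+1}=u^k+\nu\dt\,\cL u^k-\dt\,D\big[H(\cdot,t_k,u^k)\big],$$
which is the scheme of \cite{GU1,GU2}.

We read \eqref{scheme} for all $x\in\R^d$. It is a closed recursion on each grid $\G_s:=\dx(\Z^d+s)$, $s\in Q:=[0,1)^d$. The discrete outputs are
$$J^k_s:=\dx^d\sum_{x\in\G_s}\psi(x,t_k,Dv^k(x)),\qquad \J_\Delta:=\dt\sum_{0<t_k\le T}J^k_0 .$$

Next we define the random walks. Let $B:=\{0,\pm e_1,\dots,\pm e_d\}$. For $|\xi|\le\Lambda$, put
$$\rho(\pm e_i;\xi):=\frac{\nu\dt}{\dx^2}\mp\frac{\dt}{2\dx}\,\xi\cdot e_i,\qquad \rho(0;\xi):=1-\frac{2d\nu\dt}{\dx^2}.$$
By \eqref{CFL}, this is a probability on $B$, and $\rho(\pm e_i;\xi)\ge\nu\dt/(2\dx^2)$. A backward walk from $(x,t_k)$ starts at $\gamma^k=x$ and moves to $\gamma^{l-1}=\gamma^l+\omega\dx$ with probability $\rho(\omega;\xi^l)$, for $l=k,\dots,1$. The {\it control} $\xi^l$ is a function of the steps already taken, with $|\xi^l|\le\Lambda$. The same control can therefore be used from any starting point.

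The first theorem adapts Soga's representation to \eqref{scheme} and adds a bound on the second derivative with respect to the data.

\begin{Thm}\label{main1}
There exist $\Lambda,C_0>0$, depending only on $H$, $g$ and $T_0$, such that the following hold under \eqref{CFL}, for $t_k\le T_0$ and $|\alpha|\,\|w\|_{C^2}\le1$.
\begin{enumerate}
\item[(1)] We have
\begin{equation}\label{LO}
v^k(x)=\min_{\xi}E\Big[\sum_{l=1}^kL(\gamma^l,t_{l-1},\xi^l)\dt+v^0(\gamma^0)\Big].
\end{equation}
The minimum is attained by $\xi^l=H_p(\gamma^l,t_{l-1},Dv^{l-1}(\gamma^l))$. We call the resulting walk the minimizing walk and denote its expectation by $E^k_x$.
\item[(2)] Let $q$ be a Borel selection of supergradients of $v^0$, and set
$$P^k(x):=E^k_x\Big[\sum_{l=1}^kL_x(\gamma^l,t_{l-1},\xi^l)\dt+q(\gamma^0)\Big].$$
Then $|P^k|\le C_0$, and for all $x,z\in\R^d$,
\begin{equation}\label{sc}
v^k(x+z)\le v^k(x)+P^k(x)\cdot z+\tfrac12C_0|z|^2 .
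\end{equation}
\item[(3)] The linearized solution $W^k:=\p_\alpha v^k$ satisfies
$$W^k(x)=E^k_x[w(\gamma^0)],\qquad -\frac{C_0}{\nu}\|w\|_\infty^2\le\p_\alpha^2v^k(x)\le0 .$$
\end{enumerate}
\end{Thm}

We recall the facts about \eqref{HJ} that we need; see \cite[Chapters 3 and 6]{CS}. The value $v(x,t)$ is the minimum of the action
$$\int_0^tL(\gamma,\tau,\gamma')\,d\tau+g(\gamma(0))$$
over curves with $\gamma(t)=x$. Each minimizer is $C^2$, and together with its momentum $L_\xi(\gamma,\tau,\gamma')$ it solves Hamilton's equations. The function $g$ is differentiable at the {\it foot} $y=\gamma(0)$, and the initial momentum is $g_x(y)$. Hence distinct minimizers for $(x,t)$ have distinct feet and distinct terminal momenta $p$. As $x'\to x$, the minimizers for $(x',t)$ accumulate in $C^1$ at minimizers for $(x,t)$. The function $v$ is locally semiconcave in $(x,t)$, and its superdifferential is the convex hull of the vectors $(p,-H(x,t,p))$. In particular $v_x(\cdot,t)\in BV_{loc}$.

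Let $\Sigma^1_t$ and $\Sigma^2_t$ be the sets of points $x$ with exactly one and exactly two minimizers. On $\Sigma^1_t$ we denote the foot by $y(x)$. On $\Sigma^2_t$ we denote the feet by $y^\pm$ and the terminal momenta by $p^\pm$, and we write
$$[p]:=p^+-p^-,\qquad [H]:=H(x,t,p^+)-H(x,t,p^-).$$
The vector $([p],-[H])$ is normal to the shock in space-time.

We call $t$ {\it regular} if $\cH^{d-1}$-almost every $x$ lies in $\Sigma^1_t\cup\Sigma^2_t$. {\it All but countably many times are regular.} Indeed, by (H2), three minimizers give three vectors $(p,-H)$ that are not collinear. The set in $\R^{d+1}$ where the superdifferential of a semiconcave function has dimension at least two is $\sigma$-finite for $\cH^{d-1}$ \cite{AAC}. So only countably many of its time slices have positive measure. For $d=1$, the excluded times are those at which shocks merge or characteristics focus.

For a regular time $t$, define
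\begin{equation}\label{formula}
\begin{split}
G^t(w):={}&-\int_{\Sigma^1_t}w(y(x))\,d\big({\rm div}\,[\psi_p(\cdot,t,v_x)]\big)\\
&+\int_{\Sigma^2_t}\big(a^+w(y^+)+a^-w(y^-)\big)\,d\cH^{d-1},
\end{split}
\end{equation}
where
$$a^\pm:=\frac{\psi(x,t,p^\mp)-\psi(x,t,p^\pm)-\psi_p(x,t,p^\pm)\cdot(p^\mp-p^\pm)}{|[p]|}.$$

A point of $\Sigma^2_t$ is called {\it resonant} if $[p]$ is a real multiple of a vector in $\Z^d$. For $\lambda>0$, it is called {\it $\lambda$-resonant} if $([p],\lambda[H])$ is a real multiple of a vector in $\Z^{d+1}$. For $d=1$, every shock point is resonant, and it is $\lambda$-resonant exactly when $\lambda$ times the shock speed $[H]/[p]$ is rational.

The next theorem concerns terminal outputs.

\begin{Thm}\label{main2}
Let $T$ be regular and $w\in C^2_b$. Let $\Delta\to0$ and $t_k\to T$.
\begin{enumerate}
\item[(1)] The derivative $\p_wJ^T$ exists and equals $G^T(w)$.
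\item[(2)] We have $\displaystyle\int_Q\p_wJ^k_s\,ds\to\p_wJ^T$.
\item[(3)] We have $\p_wJ^k_0\to\p_wJ^T$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\nu/\dx\to\infty$;
\item[(b)] the set of resonant points of $\Sigma^2_T$ is $\cH^{d-1}$-null.
\end{enumerate}
\end{enumerate}
\end{Thm}

For time-integrated outputs no time is excluded, and the motion of a shock can remove its resonance.

\begin{Thm}\label{main3}
Let $0<T<T_0$ and $w\in C^2_b$. Then $\p_w\J=\int_0^TG^t(w)\,dt$. Moreover, $\p_w\J_\Delta\to\p_w\J$ as $\Delta\to0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\nu/\dx\to\infty$;
\item[(b)] $\lambda=\dt/\dx$ is fixed, and for almost every $t$ the set of $\lambda$-resonant points of $\Sigma^2_t$ is $\cH^{d-1}$-null.
\end{enumerate}
\end{Thm}

The last theorem shows that the viscosity threshold in Theorem \ref{main2} cannot be lowered.

\begin{Thm}\label{main4}
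Let $d=1$. Let $T$ be regular with $\Sigma^2_T\ne\emptyset$. Let $\Delta\to0$ and $t_k\to T$, with $\nu\dt/\dx^2$ bounded away from zero. Then $\p_wJ^k_0\to\p_wJ^T$ holds for all $\psi$ and $w$ if and only if $\nu/\dx\to\infty$.
\end{Thm}

\begin{Rem}\label{generic}
The set $\Sigma^2_T$ is $\sigma$-finite for $\cH^{d-1}$, so at most countably many normal directions occur on sets of positive measure. If $d\ge2$, almost every rotation sends all of them to irrational directions. Thus, {\it for all data satisfying (H5) and every regular $T$, Theorem \ref{main2} applies to the unmodified scheme for almost every orientation of the grid.}

Similarly, let $d=1$ and suppose that for almost every $t$ no shock has speed zero. Then (b) of Theorem \ref{main3} holds for all but countably many $\lambda$.

Finally, data depending only on $x\cdot e_1$ reduce the scheme to the case $d=1$. By Theorem \ref{main4}, the hypothesis in (b) of Theorem \ref{main2} cannot be dropped in any dimension.
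\end{Rem}

\section{Proof of result}

The letter $C$ denotes constants that depend only on $H$, $g$, $T_0$, $\psi$ and $w$. By (H1)--(H3), the function $L$ is $C^2$ and satisfies (H1)--(H3) with $\xi$ in place of $p$.

\begin{proof}[Proof of Theorem \ref{main1}]
Parts (1) and (2) follow the argument of \cite{S2}. For the moment, let $\Lambda>0$ be arbitrary and assume \eqref{CFL}. For any function $f$,
\begin{equation}\label{step}
\sum_{\omega\in B}\rho(\omega;\xi)f(x+\omega\dx)=f(x)+\nu\dt\,\cL f(x)-\dt\,\xi\cdot Df(x).
\end{equation}
A step of the walk has mean $-\xi\dt$ and second moment $2d\nu\dt$. Put $\eta^l:=x-\sum_{l<l'\le k}\xi^{l'}\dt$. Then $\gamma^l-\eta^l$ is a martingale as $l$ decreases. Doob's inequality gives, for every control,
\begin{equation}\label{LLN}
E\big[\max_l|\gamma^l-\eta^l|^2\big]\le8d\nu T_0 .
\end{equation}

Let $\bar v^k(x)$ be the right-hand side of \eqref{LO}. The minimum exists because the controls form a compact subset of a finite dimensional space. Define $P^k(x)$ with a minimizing control for $\bar v^k(x)$. Using the same control from $x+z$, we obtain \eqref{sc} for $\bar v^k$, with a constant that depends on $\Lambda$ through a bound on $L_{xx}$.

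Let $r:={\rm Lip}(g)+1$. Comparing the minimizing control with $\xi\equiv0$ and using \eqref{LLN}, we get
$$E\Big[\sum_l\big(L(\gamma^l,t_{l-1},\xi^l)-r|\xi^l|\big)\dt\Big]\le C .$$
By superlinearity, $L-r|\xi|\ge\frac12|L|-C$. Hence (H4) gives $|P^k|\le R$, where $R$ depends only on $H$, $g$ and $T_0$, and not on $\Lambda$. Therefore $\bar v^k$ is $R$-Lipschitz and $|D\bar v^k|\le\sqrt dR$.

We now fix $\Lambda:=\sup\{|H_p(x,t,p)|:|p|\le\sqrt dR\}$. By dynamic programming and \eqref{step},
$$\bar v^{k+1}=\bar v^k+\nu\dt\,\cL\bar v^k-\dt\max_{|\xi|\le\Lambda}\{\xi\cdot D\bar v^k-L(x,t_k,\xi)\}.$$
The maximum is attained at $\xi=H_p(x,t_k,D\bar v^k)$ and equals $H(x,t_k,D\bar v^k)$. Thus $\bar v^k=v^k$, which proves (1) and (2). The same estimate without noise bounds the momenta of the exact minimizers by $R$. Their speeds are therefore at most $\Lambda$.

We prove (3). Differentiate \eqref{scheme} twice in $\alpha$ and use \eqref{step}. With $\xi=H_p(x,t_k,Dv^k(x))$ and $Z^k:=\p^2_\alpha v^k$,
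\begin{align*}
W^{k+1}(x)&=\sum_\omega\rho(\omega;\xi)W^k(x+\omega\dx),\\
Z^{k+1}(x)&=\sum_\omega\rho(\omega;\xi)Z^k(x+\omega\dx)-\dt\,DW^k(x)\cdot H_{pp}\,DW^k(x).
\end{align*}
So $W^l(\gamma^l)$ is a martingale along the minimizing walk, ending at $w(\gamma^0)$. Since $Z^0=0$, we also have
$$0\le-Z^k(x)\le\sup|H_{pp}|\cdot E^k_x\Big[\sum_l|DW^{l-1}(\gamma^l)|^2\dt\Big],$$
where the supremum is over $|p|\le\sqrt dR$. For any $a\in\R$,
$$(f(x+\dx e_i)-a)^2+(f(x-\dx e_i)-a)^2\ge2\dx^2|D_if(x)|^2 .$$
By the lower bound on $\rho(\pm e_i;\xi)$, the conditional variance of the $l$-th martingale increment is at least $\nu\dt|DW^{l-1}(\gamma^l)|^2$. The sum of these variances has expectation at most $\|w\|_\infty^2$. This gives (3).
\end{proof}

The last argument is a discrete counterpart of the weighted estimates in Evans' nonlinear adjoint method \cite{E}.

In the next two lemmas we fix $(x_0,T)$ and consider an arbitrary sequence along which
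\begin{equation}\label{limit}
\Delta\to0,\qquad x\to x_0,\qquad t_k\to T,\qquad\alpha\to0 .
\end{equation}
Since the sequence is arbitrary, every $o(1)$ is uniformly small once $\nu$, $|x-x_0|$, $|t_k-T|$ and $|\alpha|$ are small. The first lemma is Soga's convergence of minimizing walks, without the assumption that the minimizer is unique.

\begin{Lemma}\label{conc}
Along \eqref{limit}, we have $v^k(x)\to v(x_0,T)$. For the minimizing walk,
$$\min_{\gamma^*}\Big\{\max_l|\gamma^l-\gamma^*(t_l\wedge T)|^2+\sum_l|\xi^l-\gamma^{*\prime}(t_l\wedge T)|^2\dt\Big\}\to0$$
in probability, where $\gamma^*$ runs over the minimizers for $(x_0,T)$.
\end{Lemma}

\begin{proof}
Use the deterministic control $\xi^l=\gamma^{*\prime}(t_l\wedge T)$ in \eqref{LO}. By \eqref{LLN}, we get $v^k(x)\le v(x_0,T)+o(1)$.

Now take the minimizing control and interpolate $\eta^l$ linearly. Restrict the curve to $[0,T]$ or extend it by a constant, and translate it so that it ends at $x_0$. Let $A(\eta)$ be its action for the data $g$. Then $A(\eta)\ge v(x_0,T)$ for every sample, while $E[A(\eta)]=v^k(x)+o(1)$ by \eqref{LLN}. Hence $v^k(x)\to v(x_0,T)$, and $A(\eta)\to v(x_0,T)$ in probability.

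It remains to consider deterministic curves $\eta_n$ ending at $x_0$, with $|\eta_n'|\le\Lambda$ and $A(\eta_n)\to v(x_0,T)$. A subsequence converges uniformly to a curve $\gamma^*$, and the derivatives converge weakly. Uniform convexity of $L$ on $|\xi|\le\Lambda$ gives
$$A(\eta_n)\ge A(\gamma^*)+c\|\eta_n'-\gamma^{*\prime}\|^2_{L^2}-o(1)$$
with $c>0$. So $\gamma^*$ is a minimizer and the derivatives converge in $L^2$. Together with \eqref{LLN}, this proves the lemma.
\end{proof}

At a point of $\Sigma^1_T$, we let $y^\pm$ and $p^\pm$ both refer to the unique minimizer. We write $H^\pm:=H(x_0,T,p^\pm)$.

\begin{Lemma}\label{two}
Let $x_0\in\Sigma^1_T\cup\Sigma^2_T$. The following hold along \eqref{limit}.
\begin{enumerate}
\item[(1)] There are numbers $\theta=\theta^k(x)\in[0,1]$ such that, for each bounded continuous $f$,
$$P^k(x)=p^-+\theta[p]+o(1),\qquad E^k_x[f(\gamma^0)]=(1-\theta)f(y^-)+\theta f(y^+)+o(1).$$
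\item[(2)] Fix $M$, and let $z\in\R^d$ and $j\in\Z$ satisfy $|z|\le M\dx$ and $0\le j\le M$. Then $v^{k+j}(x+z)-v^k(x)$ lies within $o(\dx)$ of the interval with endpoints $z\cdot p^\pm-j\dt H^\pm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Along the minimizer with foot $y^\pm$, Hamilton's equations and $L_t=-H_t$ give
\begin{equation}\label{ham}
p^\pm=g_x(y^\pm)+\int_0^TL_x\,d\tau,\qquad -H^\pm=-H(y^\pm,0,g_x(y^\pm))+\int_0^TL_t\,d\tau .
\end{equation}
The function $g$ is semiconcave and differentiable at $y^\pm$. Hence the supergradients of $v^0$ at points tending to $y^\pm$ tend to $g_x(y^\pm)$. Let $\theta$ be the probability that $\gamma^0$ is closer to $y^+$ than to $y^-$. Then (1) follows from Lemma \ref{conc} and \eqref{ham}.

For (2), associate with a walk from $(x,t_k)$ the random variable
\begin{align*}
\Xi:={}&\sum_{l=1}^k\big\{L(\gamma^l+z,t_{l+j-1},\xi^l)-L(\gamma^l,t_{l-1},\xi^l)\big\}\dt\\
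&+v^j(\gamma^0+z)-v^0(\gamma^0).
\end{align*}
By dynamic programming, $v^{k+j}(x+z)$ is the minimum over controls of the expectation in \eqref{LO} plus $E[\Xi]$. Therefore
$$E'[\Xi]\le v^{k+j}(x+z)-v^k(x)\le E^k_x[\Xi].$$
Here $E'$ refers to the first $k$ steps of the minimizing walk from $(x+z,t_{k+j})$, translated by $(-z,-j\dt)$. The conclusion of Lemma \ref{conc} holds for both walks.

By \eqref{CFL} and the Lipschitz bound, $\Xi/\dx$ is bounded. If $y'\to y^\pm$, then on balls of radius $O(\dx)$ around $y'$ the function $v^0$ is affine with slope $g_x(y^\pm)$ up to $o(\dx)$. Since $2d\nu\dt\le\dx^2$, applying \eqref{scheme} $j$ times gives
$$v^j(y'+z)-v^0(y')=z\cdot g_x(y^\pm)-j\dt\,H(y^\pm,0,g_x(y^\pm))+o(\dx).$$
Expand the sum in $\Xi$ to first order and use \eqref{ham}. On samples that converge to the minimizer with foot $y^\pm$, we obtain $\Xi=z\cdot p^\pm-j\dt H^\pm+o(\dx)$. This proves (2).
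\end{proof}

The following lemma is the central estimate. The size of the translation enters only through its component normal to the shock.

\begin{Lemma}\label{layer}
Let $\alpha=0$, $x_0\in\Sigma^2_T$, $M\ge1$ and $\delta>0$. There exists $r>0$ such that
$$|P^{k+j}(x+z)-P^k(x)|\le C\left(\frac{|z\cdot[p]-j\dt[H]|}{\nu}\right)^{1/2}+\delta$$
whenever $|x-x_0|+|t_k-T|+\nu\le r$, $|z|\le M\dx$ and $0\le j\le M$. The constant $C$ does not depend on $x_0$, $M$ or $\delta$.
\end{Lemma}

\begin{proof}
Choose $f\in C^2_b$ with $0\le f\le1$, $f(y^-)=0$ and $f(y^+)=1$. Let
$$\phi(a):=v^{k+j}(x+z)-v^k(x),$$
both terms being computed with the data $g+af$. By (3) of Theorem \ref{main1}, we have $|\phi''|\le C_0/\nu$ near $a=0$. By the same statement and (1) of Lemma \ref{two},
$$P^{k+j}(x+z)-P^k(x)=\phi'(0)[p]+o(1).$$

Fix $\delta'>0$, and put $\sigma:=|z\cdot[p]-j\dt[H]|+\delta'\dx$ and $a:=\sqrt{\sigma\nu}$. Then $a\to0$. By (2) of Lemma \ref{two}, both $\phi(a)$ and $\phi(0)$ lie within $o(\dx)$ of one interval of length $|z\cdot[p]-j\dt[H]|$. So eventually $|\phi(a)-\phi(0)|\le\sigma$, and Taylor's formula gives
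$$|\phi'(0)|\le\frac{\sigma}{a}+\frac{C_0a}{2\nu}=\Big(1+\frac{C_0}2\Big)\sqrt{\frac\sigma\nu}.$$
Since $|[p]|\le2C_0$ and $\dx/\nu\le1/\Lambda$, it suffices to take $\delta'$ small.
\end{proof}

We also need to control second differences. By \eqref{sc},
$$\mu^k:=(dC_0+1)\,dx-{\rm tr}\,v^k_{xx}$$
is a measure that dominates Lebesgue measure. Its mass on a fixed ball is bounded uniformly, because $v^k$ is uniformly Lipschitz. Let $\mu$ be the corresponding measure for $v(\cdot,T)$. Then $|v_{xx}(\cdot,T)|\le C\mu$. Since $v_x(\cdot,T)\in BV_{loc}$, the measure $\mu$ vanishes on $\cH^{d-1}$-null sets \cite{AFP}.

As $\Delta\to0$, $t_k\to T$ and $\alpha\to0$, Lemma \ref{conc} shows that $v^k\to v(\cdot,T)$ locally uniformly. Hence $\mu^k\to\mu$ weakly. By semiconcavity, $P^k$ and $Dv^k$ converge to $v_x(\cdot,T)$ in $L^1_{loc}$. Put
$$\Theta^k(x):=\dx^{-d}\mu^k\big(B(x,12d\dx)\big).$$

\begin{Lemma}\label{osc}
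The oscillation of $P^k$ on $B(x,3d\dx)$ is at most $C\dx\,\Theta^k(x)$.
\end{Lemma}

\begin{proof}
Let $r:=3d\dx$ and
$$\varphi(z):=v^k(x)+P^k(x)\cdot z+\tfrac12C_0|z|^2-v^k(x+z).$$
This function is convex and nonnegative, and $\varphi(0)=0$. Its mean $m(\tau)$ over the sphere $|z|=\tau$ is convex in $\tau$. By the divergence theorem,
$$m(4r)\le4r\,m'(4r-)\le Cr^{2-d}\mu^k(B(x,4r)).$$
Since $\varphi$ is subharmonic and nonnegative, $\varphi\le Cm(4r)$ on $|z|\le2r$. Hence its subgradients on $|z|\le r$ are bounded by $Cr^{1-d}\mu^k(B(x,4r))$. One of the subgradients at $z$ is $P^k(x)+C_0z-P^k(x+z)$. The term $C_0z$ obeys the same bound because $\mu^k\ge dx$.
\end{proof}

Set
$$R^k:=-\sum_{i=1}^dD_i\big[\psi_{p^i}(\cdot,t_k,Dv^k)\big],\qquad
G^k_\chi(s):=\dx^d\sum_{x\in\G_s}\chi(x)W^k(x)R^k(x).$$
Summation by parts shows that $\p_\alpha J^k_s=G^k_1(s)$. The difference $D_iv^k(x)$ is the average of the $i$-th component of $P^k$ over the segment from $x-\dx e_i$ to $x+\dx e_i$. Hence Lemma \ref{osc} gives
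\begin{equation}\label{R}
|R^k|+|DP^k|\le C\Theta^k .
\end{equation}
The balls in the definition of $\Theta^k$ have bounded overlap on each grid. So for continuous, compactly supported $\chi\ge0$,
\begin{equation}\label{sum}
\dx^d\sum_{x\in\G_s}\chi(x)\Theta^k(x)\le C\int\chi\,d\mu+o(1),\quad\mbox{uniformly in }s .
\end{equation}
In particular, $G^k_1(s)$ is bounded uniformly in $\Delta$, $k$, $s$ and small $\alpha$. This bound is proportional to the $C^2$ norm of $\psi(\cdot,t_k,\cdot)$ on $|p|\le\sqrt dC_0$. When $t_k\to T$, we may therefore replace $\psi(\cdot,t_k,\cdot)$ by $\psi(\cdot,T,\cdot)$, and we then drop the time variable.

Let $G_\chi$ denote \eqref{formula} at time $T$ with both integrands multiplied by $\chi$. We have $|a^\pm|\le C|[p]|$, and $\mu=|[p]|\,\cH^{d-1}$ on $\Sigma^2_T$. Hence $|G_\chi|\le C\int|\chi|\,d\mu$.

\begin{Prop}\label{local}
Let $T$ be regular, $x_0\in\Sigma^1_T\cup\Sigma^2_T$ and $\ep>0$. There exists a ball $U$ centered at $x_0$ such that the following hold for each $\chi\in C^\infty_c(U)$ with $\chi\ge0$, as $\Delta\to0$ and $t_k\to T$.
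\begin{enumerate}
\item[(1)] If also $\alpha\to0$, then
$$\limsup\Big|\int_QG^k_\chi(s)\,ds-G_\chi\Big|\le C\ep\int\chi\,d\mu .$$
\item[(2)] Let $\alpha=0$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $x_0\in\Sigma^1_T$, or $\nu/\dx\to\infty$;
\item[(ii)] $x_0\in\Sigma^2_T$ is not resonant;
\item[(iii)] $\lambda=\dt/\dx$ is fixed, and $x_0\in\Sigma^2_T$ is resonant but not $\lambda$-resonant.
\end{enumerate}
Then there exists an integer $N\ge1$, equal to $1$ in the cases (i) and (ii), such that
$$\limsup\Big|\frac1N\sum_{j=0}^{N-1}G^{k+j}_\chi(0)-\int_QG^k_\chi(s)\,ds\Big|\le C\ep\int\chi\,d\mu .$$
\end{enumerate}
The constant $C$ does not depend on $x_0$, $\ep$ or $\chi$.
\end{Prop}

\begin{proof}
Choose $c\in\R$ and $b\in\R^d$ with $w(y^\pm)=c+b\cdot p^\pm$. This is possible because distinct minimizers have distinct momenta. Put $\tilde W^k:=c+b\cdot P^k$. By (1) of Lemma \ref{two}, if $U$ is small, then eventually
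\begin{equation}\label{affine}
|W^k-\tilde W^k|\le\ep\quad\mbox{on }U .
\end{equation}
By the upper semicontinuity of the set of minimizers, we may also assume that
\begin{equation}\label{affine2}
|w(y)-c-b\cdot p|\le\ep
\end{equation}
for the foot $y$ and the terminal momentum $p$ of every minimizer ending in $U\times\{T\}$.

We prove (1). We have $\int_QG^k_\chi(s)\,ds=\int\chi W^kR^k\,dx$. By \eqref{R}, \eqref{sum} and \eqref{affine}, replacing $W^k$ by $\tilde W^k$ changes this integral by at most $C\ep\int\chi\,d\mu+o(1)$. Summation by parts gives
$$\int\chi\tilde W^kR^k\,dx=\int\psi_p(x,Dv^k)\cdot D(\chi\tilde W^k)\,dx .$$
We use the product rule
\begin{equation}\label{product}
\begin{split}
D_i(\chi f)(x)={}&\chi(x)D_if(x)+\frac{\chi(x+\dx e_i)-\chi(x)}{2\dx}f(x+\dx e_i)\\
&+\frac{\chi(x)-\chi(x-\dx e_i)}{2\dx}f(x-\dx e_i).
\end{split}
\end{equation}
Since $P^k=\nabla v^k$ almost everywhere and $Dv^k$ is Lipschitz, we have almost everywhere
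$$\psi_p(x,Dv^k)\cdot D\tilde W^k=b\cdot\nabla\big[\psi(x,Dv^k)\big]-b\cdot\psi_x(x,Dv^k).$$
Integrate the first term by parts and use the convergence in $L^1_{loc}$. We obtain
\begin{equation}\label{weak}
\int\chi\tilde W^kR^k\,dx\to\int\big\{F(x,v_x)\cdot\nabla\chi-\chi\,b\cdot\psi_x(x,v_x)\big\}\,dx,
\end{equation}
where $F(x,p):=(c+b\cdot p)\psi_p(x,p)-\psi(x,p)\,b$.

The limit in \eqref{weak} is the integral of $\chi$ against the measure $-{\rm div}\,[F(\cdot,v_x)]-b\cdot\psi_x\,dx$. We compute this measure by the chain rule in $BV$ \cite[Theorem 3.96]{AFP}. The gradient $v_x$ is continuous at points of $\Sigma^1_T$. At a point of $\Sigma^2_T$, the blow-up of $v(\cdot,T)$ is $z\mapsto\min\{p^+\cdot z,p^-\cdot z\}$. So this is a jump point of $v_x$ with traces $p^\pm$, and the normal pointing to the side of $p^+$ is $n=-[p]/|[p]|$. The remaining points form an $\cH^{d-1}$-null set.

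On $\Sigma^1_T$, the two terms containing $b\cdot v_{xx}\psi_p$ cancel, by the symmetry of $v_{xx}$. The measure there is $-(c+b\cdot v_x)\,{\rm div}\,[\psi_p(\cdot,v_x)]$. On $\Sigma^2_T$, its density with respect to $\cH^{d-1}$ is
$$-\big(F(x,p^+)-F(x,p^-)\big)\cdot n=a^+(c+b\cdot p^+)+a^-(c+b\cdot p^-).$$
By \eqref{affine2}, the limit in \eqref{weak} differs from $G_\chi$ by at most $C\ep\int\chi\,d\mu$. This proves (1).

We prove (2). Put $\delta:=\ep/(1+|b|)$. We first construct $N$ and two measurable maps
$$j:Q\to\{0,\dots,N-1\},\qquad m:Q\to\Z^d .$$
The map $j$ will take each value on a set of measure $1/N$, and $m$ will be bounded. With $z=z(s):=\dx\,(m(s)-s)$, and after shrinking $U$, they will satisfy eventually
\begin{equation}\label{match}
|P^{k+j(s)}(x+z(s))-P^k(x)|\le\delta\quad\mbox{for all }x\in U,\ s\in Q .
\end{equation}

In the case (i), take $N=1$ and $m=0$. Then \eqref{match} follows from (1) of Lemma \ref{two} if $x_0\in\Sigma^1_T$, and from Lemma \ref{layer} otherwise.

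In the other two cases we use Lemma \ref{layer} with $\nu\ge\Lambda\dx$. It suffices to achieve, for a given small $\delta'>0$,
\begin{equation}\label{dioph}
\big|(m(s)-s)\cdot[p]-j(s)\tfrac{\dt}{\dx}[H]\big|\le\delta'\quad\mbox{for all }s\in Q .
\end{equation}
In the case (ii), the group $[p]\cdot\Z^d$ is dense in $\R$. A finite subset of it is $\delta'$-dense in the bounded set $[p]\cdot Q$. This gives \eqref{dioph} with $N=1$.

In the case (iii), $[p]\cdot\Z^d=\ell\Z$ for some $\ell>0$, and $\lambda[H]/\ell$ is irrational. Choose coprime integers $n_0$ and $N$ with $N\ge2\ell/\delta'$ and $|\lambda[H]/\ell-n_0/N|<N^{-2}$. Define $j(s)$ by
$$s\cdot[p]/\ell+j(s)\,n_0/N\in[0,1/N)\pmod 1 .$$
The vector $[p]/\ell$ is a nonzero integer vector, so $s\cdot[p]/\ell$ is uniformly distributed modulo $1$. Hence $j$ takes each value on a set of measure $1/N$. Moreover, $s\cdot[p]+j(s)\lambda[H]$ is within $2\ell/N$ of $\ell\Z$. This gives a bounded map $m$ satisfying \eqref{dioph}.

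Now fix $s$, and write $j=j(s)$ and $z=z(s)$. All estimates below are uniform in $s$. We mark with a prime the quantities evaluated at step $k+j$ and at the point $x+z$. Since $\G_s+z=\G_0$,
$$G^{k+j}_\chi(0)=\dx^d\sum_{x\in\G_s}\chi(x)\,W'R'+O(\dx).$$
By \eqref{affine} and \eqref{match}, both $W'$ and $W^k$ are within $2\ep$ of $\tilde W^k$ on the support of $\chi$. So \eqref{R}, \eqref{sum} and summation by parts give
\begin{align*}
|G^{k+j}_\chi(0)-G^k_\chi(s)|\le{}&\Big|\dx^d\sum_{x\in\G_s}D(\chi\tilde W^k)\cdot\big\{\psi_p(x+z,Dv')-\psi_p(x,Dv^k)\big\}\Big|\\
&+C\ep\int\chi\,d\mu+o(1).
\end{align*}

Expand $D(\chi\tilde W^k)$ by \eqref{product}. Since differences of $v^k$ are averages of $P^k$, \eqref{match} bounds the expression in braces by $C\delta+O(\dx)$ near the support of $\chi$. Also $|D\tilde W^k|\le C|b|\Theta^k$. So the term $\chi D\tilde W^k$ contributes at most $C|b|\delta\int\chi\,d\mu+o(1)$, and $|b|\delta\le\ep$.

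The other terms of \eqref{product} are bounded independently of $\Delta$. They contribute at most a multiple of
$$\dx^d\sum_{x\in\G_s\cap U}|Dv'-Dv^k|+O(\dx).$$
By Lemma \ref{osc}, this is at most $C\|P^{k+j}(\cdot+z)-P^k\|_{L^1(U')}+O(\dx)$, where $U'$ is a slightly larger ball. This tends to zero. We conclude that
$$|G^{k+j(s)}_\chi(0)-G^k_\chi(s)|\le C\ep\int\chi\,d\mu+o(1).$$
Integration over $s\in Q$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $\ep>0$ and a function $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ that equals $1$ near the spatial support of $\psi$. Since $T$ is regular, there is a compact set
$$K\subset{\rm supp}\,\zeta\cap(\Sigma^1_T\cup\Sigma^2_T)\quad\mbox{with}\quad\mu({\rm supp}\,\zeta\setminus K)\le\ep .$$
In the case (b) of (3), we may also choose $K$ free of resonant points. Cover $K$ by finitely many balls $U_1,\dots,U_n$ from Proposition \ref{local}. Write $\zeta=\chi_0+\chi_1+\dots+\chi_n$ with smooth $\chi_i\ge0$, where $\chi_i\in C_c^\infty(U_i)$ for $i\ge1$ and $\chi_0=0$ on $K$. Then $\int\chi_0\,d\mu\le\ep$. By \eqref{R} and \eqref{sum}, the contribution of $\chi_0$ to each $G^k(s)$ is at most $C\ep+o(1)$, and $|G_{\chi_0}|\le C\ep$.

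Sum (1) of Proposition \ref{local} over $i$ and let $\ep\to0$. We obtain
\begin{equation}\label{avg}
\p_\alpha\int_QJ^k_s\,ds\to G^T(w)\quad\mbox{as }\Delta\to0,\ t_k\to T,\ \alpha\to0 .
\end{equation}
In the cases (a) and (b), summing (2) of Proposition \ref{local} with $N=1$ gives also $\p_wJ^k_0\to G^T(w)$.

It remains to prove (1). The limit \eqref{avg} holds along every sequence. So for each $\ep>0$ there is $r>0$ such that its two sides differ by at most $\ep$ when $\nu,|t_k-T|,|\alpha|\le r$. For fixed small $\alpha$, we have
$$\int_QJ^k_s\,ds=\int\psi(x,t_k,Dv^k)\,dx\to J^T(g+\alpha w),$$
by the $L^1_{loc}$ convergence of $Dv^k$ for the data $g+\alpha w$. Integrating in $\alpha$ and letting $\Delta\to0$, we get
$$|J^T(g+\alpha w)-J^T(g)-\alpha G^T(w)|\le\ep|\alpha|\quad\mbox{for }|\alpha|\le r .$$
This proves (1), and hence also (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
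The derivatives $\p_\alpha J^k_s$ are uniformly bounded. So $\alpha\mapsto J^t(g+\alpha w)$ is Lipschitz near $0$, uniformly in $t$. Almost every $t$ is regular. The formula for $\p_w\J$ and the case (a) therefore follow from Theorem \ref{main2} by dominated convergence.

Consider the case (b). Let $t$ be a regular time at which the $\lambda$-resonant points form a null set. Repeat the covering argument above at time $t$, with $K$ free of these points. Proposition \ref{local} assigns an integer $N_i$ to each ball $U_i$. If $N$ is a common multiple of the $N_i$, a block of $N$ consecutive steps splits into blocks of length $N_i$. Hence, along any sequence with $t_k\to t$,
$$\limsup_{\Delta\to0}\Big|\frac1N\sum_{j=0}^{N-1}\p_wJ^{k+j}_0-G^t(w)\Big|\le C\ep .$$

For $n\ge1$, divide the time steps into consecutive blocks of length $n!$. Let $A_{n,\Delta}(t)$ be the average of $\p_wJ^k_0$ over the block that contains $t$. We have shown that
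$$\lim_{n\to\infty}\limsup_{\Delta\to0}|A_{n,\Delta}(t)-G^t(w)|=0\quad\mbox{for almost every }t .$$
These functions are uniformly bounded, and $\p_w\J_\Delta=\int_0^TA_{n,\Delta}(t)\,dt+O(n!\,\dt)$. Fatou's lemma as $\Delta\to0$, followed by dominated convergence as $n\to\infty$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Sufficiency is contained in Theorem \ref{main2}. For necessity, pass to a subsequence on which $\nu/\dx$ is bounded. Then $\dt/\dx$ is bounded away from zero. Let $x_0\in\Sigma^2_T$, and label the momenta so that $p^+<p^-$. Then $v_x(x_0\pm,T)=p^\pm$. Put $\bar p:=(p^++p^-)/2$. Since $P^k\to v_x$ in $L^1_{loc}$ and $P^k-C_0x$ is nonincreasing, there are points $x_\Delta\in\G_0$ with $x_\Delta\to x_0$ and
$$P^k(x_\Delta-\dx)\ge\bar p\ge P^k(x_\Delta+\dx).$$
Along a further subsequence, we have limits
$$\tfrac12\{P^k(x_\Delta-\dx)-P^k(x_\Delta+\dx)\}\to\kappa\ge0,\qquad Dv^k(x_\Delta)\to p^* .$$

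We claim that $\kappa>0$. Otherwise $v^k$ is affine with slope $\bar p$ on $[x_\Delta-\dx,x_\Delta+\dx]$, up to $o(\dx)$. Let $\sigma:=[H]/[p]$ and $z:=\sigma\dt$. Then $|z|\le\Lambda\dt\le\dx$, and \eqref{scheme} gives
$$v^{k+1}(x_\Delta)-v^k(x_\Delta-z)=\dt\,\{\sigma\bar p-H(x_0,T,\bar p)\}+o(\dx).$$
By (2) of Lemma \ref{two}, the same difference equals $\dt\,(\sigma p^\pm-H^\pm)+o(\dx)$, the two signs giving the same value. Hence $H(x_0,T,\bar p)=(H^++H^-)/2$. This contradicts strict convexity.

Choose $w$ with $w(y^+)-w(y^-)=p^--p^+$, so that $\tilde W^k=c-P^k$. Choose a smooth nondecreasing function $\phi$ with $0\le\phi\le\kappa/8$ and $\phi'(p^*)=1$. Let $\chi$ be a smooth cutoff with total variation $2$, equal to $1$ near $x_0$ and supported in $[x_0-r,x_0+r]$. Set $\psi:=\chi(x)\phi(p)$.

By Lemma \ref{osc}, the sum $\dx\sum_{\G_s}|R^k|$ is bounded by a constant independent of $r\le1$. So (1) of Lemma \ref{two} gives, uniformly in $s$ and for small $\Delta$,
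$$\Big|\p_wJ^k_s+\dx\sum_{x\in\G_s}\chi\,\phi'(Dv^k)\,DP^k\Big|\le\ep(r),$$
where $\ep(r)\to0$ as $r\to0$. For $s=0$, we keep the term at $x_\Delta$ and use $DP^k\le C_0$ for the others. This yields
$$\liminf\p_wJ^k_0\ge\kappa-O(r)-\ep(r).$$
On the other hand, averaging over $s$ and using (2) of Theorem \ref{main2}, we obtain
$$\p_wJ^T\le\limsup\int\chi'\,\phi(Dv^k)\,dx+\ep(r)\le\frac\kappa4+\ep(r).$$
For small $r$, these two bounds exclude convergence.
\end{proof}

We close with the meaning of the results for the adjoint states. We have $\p_wJ^k_0=\int w\,d\pi_\Delta$, where the signed measure $\pi_\Delta$ is obtained by transporting the masses $\dx^dR^k(x)$ to time zero along the minimizing walks. This measure is the discrete adjoint state of \eqref{scheme}. By \eqref{R} and \eqref{sum}, its total variation is bounded. So under (3) of Theorem \ref{main2} it converges weakly-$*$ to the measure defined by \eqref{formula}.

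For $d=1$, the adjoint state of the scheme for $u^k$ is obtained from $q^k=\psi_p(\cdot,t_k,u^k)$ by
$$q^l=q^{l+1}+\nu\dt\,\cL q^{l+1}+\dt\,H_p(\cdot,t_l,u^l)\,Dq^{l+1},$$
and $\p_wJ^k_0=\dx\sum_{\G_0}q^0Dw$. If $3\nu\dt\le\dx^2$, this recursion diminishes the total variation, by Harten's lemma \cite{H}. The terminal value $q^k$ has bounded variation by Lemma \ref{osc}. Hence the convergence of $q^0$ is then strong in $L^1_{loc}$.

Our argument gives no rate of convergence, and it does not give the pointwise description of the adjoint state obtained in \cite{GU2} for the smoother solutions considered there. It relies on the convexity of $H$. Nonconvex fluxes, multidimensional scalar conservation laws and the Euler equations are not covered.

\end{document}
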